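\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\indent \sc Remark}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tht}{\theta}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\sub}[2]{\vskip3mm{\bf #1.} {\it #2.}}

\begin{document}

\begin{center}
{\Large A renewal theorem of index one without relative stability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip6mm

\begin{abstract}
Let $U$ be the Green measure of a random walk $S_n$ on the real line whose steps have infinite absolute mean. For relatively stable walks Uchiyama found a test for transience and the asymptotic form of $U(x,x+h]$. We replace relative stability by the sole assumption that no subsequence of $S_n$, normed but not centred, converges to the standard normal law. This allows every walk for which $1/2$ is not a limit point of $P[S_n>0]$, and the whole Cauchy domain of attraction. Such a walk is transient if and only if an explicit integral of its tails converges. Its Green measure is locally slowly varying if and only if the remainder of that integral is slowly varying, and also if and only if $U[-x,x]$ is regularly varying with index one. We then give the asymptotic form of $U(x,x+h]$ as $x\to\pm\infty$. The assumption says that a certain ratio is bounded, and the theorem becomes false if the ratio is allowed to diverge, however slowly. For relatively stable walks we also sharpen the error term on the side opposite to the drift, and obtain the exact asymptotic form there whenever the tail on that side is of dominated variation.
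\end{abstract}

\section{Introduction and results}

Let $S_n$ be a random walk with $S_0=0$ whose steps are distributed as a real random variable $X$. Let $F$ be the distribution function of $X$ and
$$U\{I\}=\sum_{n=0}^\infty P[S_n\in I]$$
the Green measure. We call $F$ {\it transient} if $U$ is locally finite. We assume throughout that $E|X|=\infty$, and that $F$ is either non-arithmetic or arithmetic of span one. In the second case the length $h>0$ below is an integer. We abbreviate `slowly varying at infinity' to {\it s.v.}

If $F$ is transient, then $U(x,x+h]\to0$ as $|x|\to\infty$, by the theorem of Feller and Orey \cite{FO}. The rate of decay was studied for laws attracted to a stable law by Garsia and Lamperti \cite{GL}, Erickson \cite{Ec}, Caravenna and Doney \cite{CD} and, in the two-sided Cauchy case, Berger \cite{Ber}. Kevei and Terhesiu \cite{KT} treated non-negative variables with semistable limits. The present paper concerns the case of index one, in which the rate is s.v.

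The closest earlier result is due to Uchiyama \cite{U}. Put
$$H(x)=P[|X|>x],\quad K(x)=P[X>x]-P[X<-x],\quad A(x)=\int_0^xK(t)dt,$$
and consider the conditions
$${\rm (Ha)}\quad \frac{A(x)}{xH(x)}\to\infty,\qquad\qquad {\rm (Hb)}\quad \int^\infty\frac{H(t)}{A^2(t)}dt<\infty .$$
The first expresses positive relative stability, and makes $A$ s.v. Uchiyama proved that under (Ha) transience is equivalent to (Hb), and that under both conditions, as $x\to\infty$,
\begin{equation}\label{Uch}
\frac{U(\pm x,\pm x+h]}{h}=r_\pm(x)+o(r_+(x)),\qquad r_\pm(x):=\int_x^\infty\frac{P[\pm X>t]}{A^2(t)}dt .
\end{equation}
Here $r_+$ is s.v. and $r_+-r_-=1/A$.

For $X\ge0$ this is a complete result, since (Ha) is then equivalent to the slow variation of $U[0,x]/x$. For steps of both signs two questions remain. First, $U[-x,x]/x$ is s.v. for many walks that are not relatively stable. Which are they, and does the local theorem hold for all of them? Second, if $r_-=o(r_+)$ then (\ref{Uch}) gives only an upper bound on the negative half-line. Is $r_-$ the true asymptotic form there?

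To answer the first question put
$$\La(x)=|A(x)|+xH(x),\qquad R(x)=\int_x^\infty\frac{H(t)}{\La^2(t)}dt,\qquad J(\tht)=\int_0^\tht\Re\frac1{1-\phi(u)}\,du,$$
where $\phi(u)=Ee^{iuX}$. Our hypothesis is
$${\rm (NG)}\qquad \limsup_{x\to\infty}\frac{E[X^2;|X|\le x]}{x\La(x)}<\infty .$$
It fails precisely when $S_{n_k}/c_k$ converges in law to $N(0,1)$ for some $n_k\to\infty$ and $c_k>0$ (see Section 5.1). It requires no regular variation, no balance of the tails and no stochastic compactness.

\begin{theorem}\label{T1}
Suppose that {\rm (NG)} holds. Then $F$ is transient if and only if $R(1)<\infty$. In that case the following are equivalent:
\begin{itemize}
\item[\rm (a)] $R(x)$ is s.v.;
\item[\rm (b)] $U[-x,x]/x$ is s.v.;
\item[\rm (c)] $U\{y:x<|y|\le x+h\}$ is s.v. for each $h$.
\end{itemize}
If they hold, then $J(1/x)\asymp R(x)$ and, for each $h$, as $x\to\infty$,
\begin{equation}\label{main}
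\frac{U(\pm x,\pm x+h]}{h}=\frac{J(1/x)}{\pi}\pm\frac{A(x)}{2\La^2(x)}+o(R(x)),
\end{equation}
\begin{equation}\label{local}
\frac{U(x,x+h]}{h}=\frac{U[0,x]}{x}+o(R(x)).
\end{equation}
\end{theorem}

Under (Ha) the ratio in (NG) tends to zero and $\La\sim A$. If (Hb) holds too, then $R\sim r_++r_-$ is s.v. and $J(1/x)\sim\frac\pi2R(x)$ \cite[Lemma 5]{U}, so that (\ref{main}) becomes (\ref{Uch}). Here are two further cases.

\begin{corollary}\label{C1}
The conclusions of Theorem \ref{T1} hold whenever $1/2$ is not a limit point of $P[S_n>0]$. If $S_n\to\infty$ in probability, then $F$ is transient if and only if {\rm (Hb)} holds.
\end{corollary}

\begin{corollary}\label{C2}
Suppose that $xH(x)$ is s.v., that $K=o(H)$, and that $F$ is transient. Then
$$\frac{U(\pm x,\pm x+h]}{h}\sim\int_x^\infty\frac{2H(t)}{4A^2(t)+\pi^2t^2H^2(t)}\,dt\qquad(x\to\infty).$$
\end{corollary}

For all other laws in the Cauchy domain of attraction, $X$ or $-X$ satisfies (Ha). The results for balanced tails in \cite{Ber} and \cite[Section 4.3]{U} assume that $P[S_n>0]$ converges.

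The next theorem answers the second question.

\begin{theorem}\label{T2}
Suppose that {\rm (Ha)} and {\rm (Hb)} hold, and let $A>0$ on $[x_0,\infty)$. Then for every $p>0$ and each $h$, as $x\to\infty$,
$$\frac{U(-x,-x+h]}{h}=r_-(x)+o\Big(x^{-p}+\sup_{x_0\le t\le x}(t/x)^p\,r_-(t)\Big).$$
In particular, if $r_->0$ and $\liminf r_-(2x)/r_-(x)>0$, then
$$U(-x,-x+h]\sim h\,r_-(x).$$
\end{theorem}

The last condition holds whenever $F(-x)$ is of dominated variation. For example, if $F(-x)$ is regularly varying with index $-\alpha<-1$, we obtain
$$U(-x,-x+h]\sim \frac{h\,xF(-x)}{(\alpha-1)A^2(x)},$$
where (\ref{Uch}) gives $o(1/A(x))$.

One would like to remove (NG) from Theorem \ref{T1}, or at least from the implication (b) $\Rightarrow$ (c), which does not mention $F$. This is impossible, and no growth at all can be allowed in (NG).

\begin{theorem}\label{T3}
Let $\chi(x)\to\infty$. Among the transient symmetric laws of span one with $E|X|=\infty$ and
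$$\frac{E[X^2;|X|\le x]}{x\La(x)}=O(\chi(x))$$
there is
\begin{itemize}
\item[\rm (i)] one for which $R(1)=\infty$;
\item[\rm (ii)] one for which $U[-x,x]/x$ is s.v. but $\limsup_{x\to\infty}xU\{x\}/U[0,x]>1$.
\end{itemize}
\end{theorem}

\begin{rem}
The test $R(1)<\infty$ was obtained for the Cauchy domain of attraction in \cite[Section 4.3]{U}. Shepp \cite{Sh} constructed recurrent symmetric walks with arbitrarily heavy tails, so without (NG) the test is not sufficient for transience either. By Theorem \ref{T1}, every recurrent walk with $R(1)<\infty$ has a normal limit along a subsequence.
\end{rem}

\begin{rem}
Suppose that $A(x)=O(xH(x))$ and that $xH(x)\asymp L(x)$, where $L$ is s.v. and $\int^\infty dt/(tL(t))<\infty$. Then (NG) and (a) hold by Karamata's theorem, and $U(\pm x,\pm x+h]\sim hJ(1/x)/\pi$. This covers lacunary laws such as $P[X=\pm2^k]=ck^22^{-k}$, which are neither relatively stable nor attracted to a stable law.
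\end{rem}

\begin{rem}
Theorem \ref{T2} gives no exact asymptotic form for left tails that decay faster than every power. Some restriction is needed for $r_-$ to be the correct form: if $X$ is bounded below, then $r_-$ vanishes eventually. Left tails with an exponential moment are treated by Ko{\l}odziejek \cite{Ko}.
\end{rem}

The Fourier arguments of \cite{GL}, \cite{Ec} and \cite{U} rest on the asymptotic form of $1-\phi$ at the origin. Under (NG) there is no such form, and $|1-\phi(u)|$ may be far smaller than its maximum over $[0,u]$. Our main step, taken in Section 2, is to bound the measure of the set where this happens. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. Section 5 contains the proofs of the corollaries and of Theorem \ref{T3}.

We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\asymp g$ if also $g\lesssim f$. Lebesgue measure is denoted by $|\cdot|$. The theorems of Karamata and Potter \cite{BGT} are used freely.

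\section{Two lemmas on the characteristic function}

Put
$$B(x)=\frac{E[X^2\wedge x^2]}{x}=\frac2x\int_0^xtH(t)dt,\qquad D=|A|+B,\qquad \mu=\frac{B}{D^2}.$$
Thus $D(x)/x$ is a version of Pruitt's function \cite{Pr}. Since $xH\le B$ and $B'=2H-B/x$, we have, almost everywhere,
\begin{equation}\label{der}
|A'|\le B/x,\qquad |B'|\le B/x,\qquad |D'|\le 2B/x .
\end{equation}
Hence $B$, $D$ and $\mu$ change by a bounded factor when $x$ does.

Let $\psi=1-\phi$. The variable $(X\wedge x)\vee(-x)$ has mean $A(x)$ and second moment $xB(x)$. Comparing $X$ with it gives
\begin{equation}\label{taylor}
|\psi(u)+iuA(x)|\le\big(2+\tfrac12u^2x^2\big)B(x)/x .
\end{equation}
Since $\int_{1/2}^1(1-\cos sz)ds\gtrsim1\wedge z^2$, we also have
\begin{equation}\label{avg}
\int_{1/(2x)}^{1/x}\Re\psi(u)\,du\gtrsim B(x)/x^2 .
\end{equation}
Put $d(u)=|\psi(u)|^{1/2}$ and $d^*(\tht)=\max_{|u|\le\tht}d(u)$. From (\ref{taylor}) and (\ref{avg}) we get the familiar comparison
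\begin{equation}\label{dstar}
d^*(1/x)^2\asymp D(x)/x .
\end{equation}
The identity $\psi(u+v)=\psi(u)+\psi(v)-E[(1-e^{iuX})(1-e^{ivX})]$ and Schwarz' inequality yield
\begin{equation}\label{incr}
|\psi(u+v)-\psi(u)|\le d(v)^2+2d(u)d(v),\qquad d(u+v)\le d(u)+d(v).
\end{equation}
The function $d$ is continuous and even. It vanishes only at $0$, or only on $2\pi\mathbb Z$ in the arithmetic case.

From here to the end of Section 3 we assume (NG). It says that there are $c_0,x_0\ge1$ with
$$\La(x)\le D(x)\le c_0\La(x)\qquad(x\ge x_0).$$
Let $\beta=1/c_0$. Then $(xD)'\ge|A|-xH+2xH=\La\ge\beta D$, so $x^{1-\beta}D(x)$ is non-decreasing for $x\ge x_0$. By (\ref{dstar}) and the inequality $2/(2-\beta)\ge1+\beta/2$,
\begin{equation}\label{scal}
\tht/u\gtrsim\big(d^*(\tht)/d^*(u)\big)^{1+\beta/2}\qquad(0<u\le\tht\le1/x_0).
\end{equation}

Subadditivity of $d$ has long been used to bound level sets, notably by Hal\'asz \cite{Ha}. By itself it gives the next lemma with $\gamma=0$. We need a positive $\gamma$.

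\begin{lemma}\label{L1}
Let $\gamma=\beta/4$. For $0<\tht\le1/x_0$ and $r>0$,
$$|\{u\in[0,\tht]:d(u)\le r\}|\lesssim\tht\,\big(r/d^*(\tht)\big)^{1+\gamma}.$$
\end{lemma}

\begin{proof}
Put $\rho=d^*(\tht)$. We may assume $\rho>4r$. Call a family of points {\it separated} if $d(t-t')>2r$ for any two of its members. By (\ref{incr}), the translates of the set in the lemma by the points of a separated family are disjoint. It therefore suffices to find a separated family of $\gtrsim(\rho/r)^{1+\gamma}$ points in $[0,2\tht]$.

Let $\sigma=\sqrt{r\rho}$ and choose $0<a<a'<\tht$ with $d^*(a)=\sigma$ and $d^*(a')=\rho/2$. By continuity there are points $s_i\in[0,a]$ with $d(s_i)=3ri$, for the integers $0\le i\le\sigma/(3r)$. They are separated.

{\it Case 1: $d>2r$ on $[a,a']$.} The points $s_i+2aj$ with $0\le j\le(a'-a)/(2a)$ are separated, since two of them with different $j$ are at a distance lying in $[a,a']$. By (\ref{scal}) their number is
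$$\gtrsim\frac\sigma r\cdot\frac{a'}a\gtrsim\frac\sigma r\Big(\frac\rho\sigma\Big)^{1+\beta/2}=\Big(\frac\rho r\Big)^{1+\gamma}.$$

{\it Case 2: $d(w)\le2r$ for some $w\in[a,a']$.} Put $\bar d(t)=\min_{|s|\le w}d(t+s)$. This function is continuous, $\bar d(0)=0$ and $\bar d\ge d-\rho/2$. Hence there are $t_j\in[0,\tht]$ with $\bar d(t_j)=5rj$, for $0\le j\le\rho/(10r)$.

We claim that the points $t_j+s_i$ are separated. If not, then $d(t_j+s_i-t_k-s_l)\le2r$ for some $i,l$ and $j>k$. Choose $|s|\le w$ with $d(t_k+s)=5rk$ and put $s'=s_i-s_l+s$. Then $d(t_j+s')\le5rk+2r$ and $|s'|\le2w$. Adding $0$ or $\pm w$ brings $s'$ into $[-w,w]$, so $\bar d(t_j)\le5rk+4r$. This is a contradiction. The family has $\gtrsim\sigma\rho/r^2=(\rho/r)^{3/2}$ points, which is enough.
\end{proof}

Fix $j_0$ with $2^{-j_0}<d^*(1/x_0)$. For $j\ge j_0$ put
$$\om_j=\max\{\tht:d^*(\tht)\le2^{-j}\},\quad y_j=1/\om_j,\quad v_j=4^j\om_j,\quad I_j=(\om_{j+2},\om_{j+1}].$$
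Then $d^*(\om_j)=2^{-j}$, and $\om_j\ge2\om_{j+1}$ because $d^*(2\tht)\le2d^*(\tht)$. The intervals $I_j$ partition $(0,\om_{j_0+1}]$, and (\ref{dstar}) gives
$$v_j\asymp1/D(y_j).$$
The ratios $\om_j/\om_{j+1}$ need not be bounded. As in \cite{U}, write $1/\psi=C+iS$ with $C$ and $S$ real. Then $C$ is even and non-negative, and $S$ is odd.

\begin{lemma}\label{L2}
Let $\eta=\gamma/2$ and $\de=\eta/(2+\eta)$. Uniformly in $j\ge j_0$ and in Borel sets $Q\subset I_j$,
\begin{align}
\int_{I_j}d(u)^{-2-\eta}du&\lesssim2^{j\eta}v_j,\label{k1}\\
\int_Q\frac{du}{|\psi(u)|}&\lesssim v_j^{1-\de}(4^j|Q|)^\de=v_j(y_j|Q|)^\de,\label{k2}\\
\int_QC(u)du&\lesssim\mu(y_j)(y_j|Q|)^\de.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
Let $u\in I_j$ and $k=\lfloor2^{-j-1}/d(u)\rfloor$. Each $t\in[0,(k+1)u]$ is of the form $iu+t'$ with $0\le i\le k$ and $0\le t'\le u$, so $d(t)\le kd(u)+d^*(u)\le2^{-j}$. Thus $(k+1)u\le\om_j$, and therefore
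$$2^jd(u)\ge u/(2\om_j).$$
It follows that $\{u\in I_j:2^jd(u)\le s\}$ is contained in $[0,\tht]$, where $\tht=(2s\om_j)\wedge\om_{j+1}$. If this set is not empty, then $d^*(\tht)\ge2^{-j-2}$. Lemma \ref{L1} now gives
$$|\{u\in I_j:2^jd(u)\le s\}|\lesssim\om_js^{2+\gamma}\qquad(0<s\le1).$$
Since $\eta<\gamma$ and $|I_j|\le\om_j$, this implies (\ref{k1}). H\"older's inequality then gives (\ref{k2}).

Fix a small $\ep>0$. If $B(y_j)\ge\ep D(y_j)$, then $v_j\lesssim\mu(y_j)$, and (\ref{k3}) follows from (\ref{k2}). Otherwise $e_j:=3B(y_j)/y_j\lesssim\ep4^{-j}$. By (\ref{taylor}), $|\psi(u)|$ differs from the non-decreasing function $u|A(y_j)|$ by at most $e_j$ on $[0,\om_j]$. Hence, if $\ep$ is small enough,
$$|\psi(u)|\ge d^*(u)^2-2e_j\ge4^{-j-3}\qquad(u\in I_j).$$
Also $\Re\psi\le e_j$ on $I_j$. So $C\lesssim16^je_j\asymp y_j\mu(y_j)$ there, and (\ref{k3}) follows because $y_j|Q|\le1$.
\end{proof}

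\section{Proof of Theorem \ref{T1}}

{\bf 3.1.} {\it The test for transience.} We compare both $R$ and $J$ with
$$M(x)=\int_x^\infty\mu(t)\frac{dt}t,\qquad M_j=M(y_j).$$
Since $\int_x^{2x}\mu(t)dt/t\asymp\mu(x)$, a finite $M$ is s.v. if and only if $\mu=o(M)$.

\begin{lemma}\label{L3}
$R$ is finite if and only if $M$ is. In that case $R$ is s.v. if and only if $M$ is, and then $R\asymp M$.
\end{lemma}

\begin{proof}
Let $k=32c_0^2$ and $\Delta(x)=\int_{x/(2k)}^xH(t)\La^{-2}(t)dt$. We claim that for some $c$ and all large $x$,
\begin{equation}\label{rec}
\mu(x)\le c\Delta(x)+\tfrac12\mu(x/k).
\end{equation}
Note that $\Delta(x)\asymp D(x)^{-2}\int_{x/(2k)}^xH(t)dt$. If the last integral is at least $D(x)$, the claim follows from $\mu\le1/D$. Otherwise both $|A(x/k)|$ and $(x/k)H(x/k)$ are at most $2D(x)$, so that $D(x/k)\le4c_0D(x)$. We then obtain (\ref{rec}) on dividing
$$B(x)\le2\int_{x/k}^xH(t)dt+B(x/k)/k$$
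by $D^2(x)$.

We have $H(t)/\La^2(t)\lesssim\mu(t)/t$, so $R\lesssim M$ and $\Delta\lesssim\mu$. Integrate (\ref{rec}) over $[x,y]$ with respect to $dt/t$, absorb the common part of the two integrals of $\mu$, and let $y\to\infty$. This gives $M\lesssim R+\mu$, and the first assertion follows.

If $\mu=o(M)$, then $R\asymp M$ and $\Delta=o(R)$, so $R$ is s.v. Conversely, if $R$ is s.v., then by (\ref{rec}) the locally bounded function $q=\mu/R$ satisfies $q(x)\le o(1)+\frac23q(x/k)$. Hence $q\to0$, and so $\mu=o(M)$.
\end{proof}

If $M$ is finite, then by (\ref{der}) $1/D$ has a limit at infinity. The limit is zero, since otherwise $\int^\infty H(t)dt\le\int^\infty B(t)dt/t<\infty$. Therefore
\begin{equation}\label{DM}
1/D(x)\le2M(x),\qquad v_j\lesssim M_j .
\end{equation}

\begin{lemma}\label{L4}
$J(1)$ is finite if and only if $M$ is. In that case $J(1/x)$ is s.v. if and only if $M$ is, and then $J(1/x)\asymp M(x)$ and $M_{j+1}/M_j\to1$.
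\end{lemma}

\begin{proof}
By (\ref{avg}) and (\ref{dstar}),
\begin{equation}\label{Jlow}
\int_{1/(2x)}^{1/x}C(u)du\gtrsim\mu(x).
\end{equation}
By (\ref{k3}), $J(1/x)\lesssim\sum_j\mu(y_j)\big(1\wedge (y_j/x)\big)^\de$ for large $x$. The intervals $[y_j,2y_j)$ are disjoint, so
\begin{equation}\label{JM}
M(x)\lesssim J(1/x)\lesssim M(x)+\int_{x_0}^x\Big(\frac tx\Big)^\de\mu(t)\frac{dt}t .
\end{equation}
This proves the first assertion.

If $J(1/x)$ is s.v., then $\mu(x)=o(J(1/x))$ by (\ref{Jlow}), and the integral in (\ref{JM}) is $o(J(1/x))$ by Karamata's theorem. Thus $J(1/x)\asymp M(x)$ and $\mu=o(M)$.

Conversely, let $M$ be s.v. Then $J(1/x)\asymp M(x)$ by (\ref{JM}). For $y_j\le t\le y_{j+1}$ we have
$$\mu(t)\le1/D(t)\asymp4^j/t\lesssim M_jy_j/t .$$
Hence $M_j-M_{j+1}\le M(y_j)-M(ky_j)+O(M_j/k)$ for every $k>1$, and so $M_{j+1}/M_j\to1$. In particular,
\begin{equation}\label{Mj}
M(1/u)\sim M_j\quad\mbox{uniformly for $u\in I_j$, as $j\to\infty$}.
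\end{equation}
The interval $(1/x,2/x]$ meets at most two of the $I_j$. By (\ref{k3}) and (\ref{Mj}), $J(2/x)-J(1/x)=o(M(x))$, so $J(1/x)$ is s.v.
\end{proof}

By the theorem of Spitzer \cite[Section 8]{Sp} and Ornstein \cite{O}, $F$ is transient if and only if $J(1)<\infty$. Lemmas \ref{L3} and \ref{L4} thus prove the first assertion of Theorem \ref{T1}. In the rest of this section $F$ is transient.

\sub{3.2}{Fourier inversion}
Let $\mathcal F$ be the class of real, continuous, piecewise linear functions with compact support. In the arithmetic case the support is required to lie in $(-2\pi,2\pi)$. For $f\in\mathcal F$ put $\hat f(y)=\int e^{iyu}f(u)du$, which is $O(1/(1+y^2))$. The following formula is essentially that of \cite{FO} and \cite[Section 3.3]{U}.

\begin{lemma}\label{L5}
For $f\in\mathcal F$ and real $x$, with a principal value at $u=0$,
$$\int\hat f(y-x)U\{dy\}=\int\frac{f(u)e^{-ixu}}{\psi(u)}du .$$
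\end{lemma}

\begin{proof}
For $0<s<1$ the identity holds with $\sum s^nF^{n*}$ and $1-s\phi$ in place of $U$ and $\psi$. As $s\uparrow1$ the left side converges, because $\sup_yU[y,y+1]<\infty$.

Let $f_0(u)=(1-|u|)^+$, so that $f(u)e^{-ixu}-f(0)f_0(u)=O(|u|)$. We have $|1-s\phi|\ge s|\psi|$. Moreover $\int_0^1u|\psi(u)|^{-1}du\lesssim1+\sum\om_jv_j<\infty$ by (\ref{k2}) and (\ref{DM}). Dominated convergence therefore gives the formula with an additional term $cf(0)$ on the right, where $c$ depends on neither $f$ nor $x$.

Take $f=f_0$, add the formulae for $x$ and $-x$, and let $x\to\infty$. The left side tends to $0$ by the Feller--Orey theorem. The right side is $2\int f_0(u)C(u)\cos xu\,du+2c$, which tends to $2c$ by the Riemann--Lebesgue lemma. So $c=0$.
\end{proof}

\begin{lemma}\label{L6}
Let $M$ be s.v. and put $\Ga_\pm(x)=J(1/x)/\pi\pm A(x)/(2D^2(x))$. Then for $f\in\mathcal F$, as $x\to\infty$,
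$$\frac1{2\pi}\int\frac{f(u)e^{\mp ixu}}{\psi(u)}du=f(0)\Ga_\pm(x)+o(M(x)).$$
\end{lemma}

\begin{proof}
We split the integral at $|u|=N/x$, where $N>\pi$. We let first $x$ and then $N$ tend to infinity. Implied constants do not depend on $N$ unless this is indicated. Define $n$ by $1/x\in I_n$, so that $M_n\sim M(x)$ and $4^{-n}\asymp D(x)/x$.

{\it The range $|u|>N/x$.} We treat $u>0$; the other half is the same. As in \cite{GL} and \cite{Ec}, we compare $u$ with $u'=u+\pi/x$. Let $m=d(u)\wedge d(u')$. The difference $|1/\psi(u)-1/\psi(u')|$ is always at most $2m^{-2}$. If $d(\pi/x)\le m$, then by (\ref{incr}) it is also at most $3d(\pi/x)m^{-3}$. Since $d(\pi/x)\lesssim2^{-n}$ and $1/x\lesssim2^{-n}$, and since $f$ is Lipschitz, we get
$$\Big|\frac{f(u)}{\psi(u)}-\frac{f(u')}{\psi(u')}\Big|\lesssim2^{-n\eta}\big(d(u)^{-2-\eta}+d(u')^{-2-\eta}\big).$$
The shift changes the sign of $e^{\mp ixu}$. Away from the origin, $d$ is bounded below on a neighbourhood of the support of $f$. Hence, by (\ref{k1}),
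\begin{equation}\label{high}
\Big|\int_{N/x}^\infty\frac{fe^{\mp ixu}}{\psi}du\Big|\lesssim\int_{N/x}^{(N+\pi)/x}\frac{du}{|\psi|}+2^{-n\eta}+\sum_{j\le n,\ y_j\le x/N}2^{-(n-j)\eta}v_j .
\end{equation}

The range of the integral on the right meets at most two of the $I_j$. By (\ref{k2}), (\ref{DM}) and (\ref{Mj}) this integral is $\lesssim N^{-\de}M(x)$ for large $x$. Since $M_{j+1}/M_j\to1$, we have $2^{-n\eta}=o(M_n)$, and $M_j\lesssim2^{(n-j)\eta/2}M_n$ for $j\le n$. For each $j$ in the sum, (\ref{taylor}) gives
$$4^{-n}\asymp d^*(1/x)^2\lesssim\frac{|A(y_j)|}x+\frac{B(y_j)}{y_j}\lesssim4^{-j}\Big(\frac1N+\frac{B(y_j)}{D(y_j)}\Big).$$
Multiplying by $4^nv_j$ and using (\ref{DM}), we find
$$v_j\lesssim M_j\min\big\{1,\ 4^{n-j}\big(1/N+\mu(y_j)/M_j\big)\big\}.$$
As $\mu=o(M)$, the upper limit as $x\to\infty$ of the sum in (\ref{high}), divided by $M(x)$, is
$$\lesssim\sum_{i\ge0}2^{-i\eta/2}\min\{1,4^i/N\}.$$
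This tends to $0$ as $N\to\infty$. Thus the range $|u|>N/x$ is negligible.

{\it The range $|u|\le N/x$.} The $\om_j$ decrease at least geometrically, so (\ref{k2}), (\ref{DM}) and (\ref{Mj}) give
\begin{equation}\label{first}
\int_0^\tht\frac{u\,du}{|\psi(u)|}\lesssim\tht M(1/\tht)\quad\mbox{for small $\tht$}.
\end{equation}
We may therefore replace $f(u)$ by $f(0)$. The integral becomes
$$2f(0)\int_0^{N/x}\big[C(u)\cos xu\pm S(u)\sin xu\big]du .$$
Since $C\ge0$ and $J(1/x)$ is s.v., the integral of the cosine term is $J(1/x)+o(M(x))$. It remains to show that
\begin{equation}\label{sine}
\int_0^{N/x}S(u)\sin xu\,du=\frac{\pi A(x)}{2D^2(x)}+\{O(1/N)+o(1)\}M(x).
\end{equation}
By (\ref{first}) the part $u<1/(Nx)$ is $O(M(x)/N)$. For the rest we may pass to a sequence of values of $x$ along which $B(x)/D(x)$ converges.

If the limit is zero, then $|A(x)|\sim D(x)$, and (\ref{taylor}) shows that $S(u)\sim1/(uA(x))$ uniformly on $[1/(Nx),N/x]$. Now (\ref{sine}) follows from (\ref{DM}) and $\int_{1/N}^Ns^{-1}\sin s\,ds=\pi/2+O(1/N)$.

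If the limit is positive, then $1/D(x)\asymp\mu(x)=o(M(x))$, so the main term in (\ref{sine}) is $o(M(x))$. The interval $[1/(Nx),N/x]$ meets only those $I_j$ with $|j-n|=O_N(1)$. By (\ref{k2}) the integral of $1/|\psi|$ over it is
$$O_N\big(M(x)^{1-\de}D(x)^{-\de}\big)=o(M(x)).$$
So (\ref{sine}) holds in this case too.
\end{proof}

\sub{3.3}{Completion of the proof}
Assume (a). By Lemmas \ref{L3} and \ref{L4}, $M(x)$ and $J(1/x)$ are s.v. and comparable with $R(x)$. By (\ref{DM}), $\Ga_\pm=O(M)$. By (\ref{der}), $|(A/D^2)'|\lesssim\mu/x$, so
\begin{equation}\label{osc}
\Ga_\pm(sx)-\Ga_\pm(x)=o(M(x))\quad\mbox{locally uniformly in $s>0$}.
\end{equation}

In the non-arithmetic case we use the following continuity theorem \cite[Lemma 8]{Ec}. If measures $\nu_k$ satisfy $\int\hat f\,d\nu_k\to2\pi cf(0)$ for all $f\in\mathcal F$, then $\nu_k\{I\}\to c|I|$ for every bounded interval $I$. Apply it to $U\{\pm x+dy\}/M(x)$, along sequences for which $\Ga_\pm(x)/M(x)$ converges. Lemmas \ref{L5} and \ref{L6} give
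$$U\{\pm x+I\}=|I|\,\Ga_\pm(x)+o(M(x)).$$
In the arithmetic case choose $f\in\mathcal F$ with $\sum_kf(u+2\pi k)\equiv1$. Then $f(0)=1$, and $\hat f(y)=2\pi{\bf 1}\{y=0\}$ on $\mathbb Z$. So $U\{\pm x\}=\Ga_\pm(x)+o(M(x))$ for integers $x$.

In either case (c) follows. So does (\ref{main}), because $|A/\La^2-A/D^2|\lesssim\mu=o(M)$. Summing over consecutive intervals, with the help of (\ref{osc}) and Karamata's theorem, gives $U[0,x]=x\Ga_+(x)+o(xM(x))$. This is (\ref{local}).

Summation also shows that (c) implies (b).

Finally assume (b), and write $U[-x,x]=2x\lambda(x)$. For even $f\in\mathcal F$ with $f(0)=1$, Lemma \ref{L5} applied to $f(x\,\cdot)$ gives
$$\int\hat f(y/x)U\{dy\}=x\int f(xu)C(u)du .$$
The image of $U/(x\lambda(x))$ under $y\mapsto|y|/x$ converges vaguely to twice Lebesgue measure on $[0,\infty)$. By Potter's bound it gives mass $O(t^{3/2})$ to $[0,t]$ for $t\ge1$. So the left side is asymptotic to $2\pi x\lambda(x)$. Taking $f$ first below and then above the indicator of $[-1,1]$, we get $J(1/x)\sim\pi\lambda(x)$. Lemmas \ref{L4} and \ref{L3} now give (a). \qed

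\section{Proof of Theorem \ref{T2}}

In this section (Ha) and (Hb) hold, so that $B=o(A)$ and (\ref{Uch}) is valid. The two main terms in (\ref{main}) may cancel on the negative side, so we use ladder heights instead of Fourier inversion.

\sub{4.1}{Ladder heights}
Let $Z$ be the first strict ascending ladder height, $U_+$ its renewal measure and $\ell^*(x)=E[Z\wedge x]$. Let $\nu$ be the possibly defective law of the absolute value of the first weak descending ladder height, and $V=\sum_{n\ge0}\nu^{n*}$. Put $Y=-X$ and $\Phi(t)=P[Y>t]$. Duality and the Wiener--Hopf factorization \cite[XII.3, XVIII.3]{F} give
\begin{equation}\label{dual}
\nu\{dt\}=\int U_+\{dy\}\,P[Y-y\in dt]\qquad(t\ge0),
\end{equation}
\begin{equation}\label{WH}
\psi(u)=\big(1-Ee^{iuZ}\big)\big(1-\hat\nu(u)\big),\qquad\hat\nu(u):=\int e^{-iut}\nu\{dt\}.
\end{equation}
Apart from (\ref{w}), the next lemma is largely known; see \cite{Ro} and \cite[Sections 2 and 3]{U2}. We give a proof that covers our setting.

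\begin{lemma}\label{L7}
The function $\ell^*$ is s.v. With $\kappa=A/\ell^*$ and $w=r_+/\ell^*$, as $x\to\infty$,
$$U_+(x,x+1]\sim1/\ell^*(x),\qquad1-\nu[0,x]\sim1/V[0,x]\sim\kappa(x),$$
\begin{equation}\label{w}
\int_x^\infty\Phi(t)w(t)dt=\kappa(x)r_-(x)\{1+o(1)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\lceil2x/A(x)\rceil$. Then $nH(x)\to0$, and Chebyshev's inequality for the steps truncated at $\pm x$ gives $P[S_n>x]\to1$. Hence $Z$ is proper, and the probability that the overshoot of the level $x$ exceeds $x$ tends to zero. This probability is at least $U_+[0,x]P[Z>2x]$, and $U_+[0,x]\ge x/\ell^*(x)$ by Wald's identity. So $xP[Z>x]=o(\ell^*(x))$. Thus $Z$ satisfies (Ha) and $\ell^*$ is s.v.

We have $EZ\ge EX^+=\infty$. By (\ref{WH}), $Z$ is non-arithmetic or of span one, according as $X$ is. Applying (\ref{Uch}) to $Z$ gives the formula for $U_+$.

By (\ref{taylor}) for $X$ and for $Z$, and by (\ref{WH}), $1-\hat\nu(u)\sim\kappa(1/|u|)$ as $u\to0$. With Potter's bound this yields
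$$1-\int e^{-t/x}\nu\{dt\}=\frac1\pi\int_{-\infty}^\infty\frac{1-\hat\nu(s/x)}{1+s^2}ds\sim\kappa(x).$$
Karamata's Tauberian theorem gives the formulae for $\nu$ and $V$.

By (\ref{dual}), $\nu(x,\infty)=\int\Phi(x+y)U_+\{dy\}$. The part $y\le x$ is $O(xH(x)/\ell^*(x))=o(\kappa(x))$. Using the formula for $U_+$ and the monotonicity of $\Phi$ on the other part, we obtain
$$\kappa_1(x):=1-\nu[0,\infty)+\int_x^\infty\frac{\Phi(t)}{\ell^*(t)}dt\sim\kappa(x).$$
Since $r_-+1/A=r_+$, it follows that
$$-(\kappa_1r_-)'=\frac{\Phi r_-}{\ell^*}+\frac{\kappa_1\Phi}{A^2}=\Phi w\{1+o(1)\}.$$
Integration gives (\ref{w}).
\end{proof}

\sub{4.2}{Proof of Theorem \ref{T2}}
Put $G(y)=U(y,y+h]/h$, $g(x)=G(-x)$ and $b=x/4$. For large $x$, decomposition at the first entrance into $(-\infty,-b)$ gives
\begin{equation}\label{entr}
g(x)=\iint_{s\le b<s+t}G(s+t-x)\,V\{ds\}\nu\{dt\}.
\end{equation}
The measure in (\ref{entr}) has mass at most $1$, even if the defect of $\nu$ is included as an atom at $t=\infty$. So its part with $t\le b$ has mass at most $1-V[0,b](1-\nu[0,b])$, which tends to $0$ by Lemma \ref{L7}. Applying (\ref{dual}) to the part with $t>b$, we get
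\begin{equation}\label{split}
g(x)=\int_{[0,b]}E[T(Y,x-s);Y>b]\,V\{ds\}+o\Big(\sup_{x/2\le y\le3x/4}g(y)\Big),
\end{equation}
where
$$T(\xi,z)=\int_{[0,\xi-b)}G(\xi-y-z)\,U_+\{dy\}.$$

We claim that, uniformly for $\xi>b$ and $3x/4\le z\le x$,
\begin{equation}\label{T}
T(\xi,z)=(\xi-z)^+w(\xi)+o(\xi w(\xi))+O\big(xr_-(b)/\ell^*(b)\big).
\end{equation}
Write $v=\xi-y-z$, so that $|v|\le4\xi$, and fix a small $\ep>0$. We have $G(v)\lesssim r_+(|v|\vee x_0)$ and $U_+[y,y+1]\lesssim1/\ell^*(y+1)$. Schwarz' inequality over unit intervals and Karamata's theorem show that the $y$ with $y\le\ep\xi$ or $|v|\le\ep\xi$ contribute $O(\sqrt\ep\,\xi w(\xi))$.

For the remaining $y$ we have $U_+(y,y+1]\sim1/\ell^*(\xi)$. Since $r_+$ and $1/A$ are s.v., (\ref{Uch}) shows that $G(v)$ equals $r_+(\xi)$ for $v>0$ and $r_-(\xi)$ for $v<0$, up to an error $o(r_+(\xi))$. The $y$ with $v<0$ form an interval of length at most $x$, and $r_-/\ell^*$ is non-increasing. Letting $\ep\downarrow0$ proves (\ref{T}).

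Since $w$ is s.v., uniformly for $\xi>b$ and $0\le s\le b$,
$$(\xi-x+s)^+w(\xi)=\int_x^{\xi\vee x}w(t)dt+\{O(s/x)+o(1)\}\,\xi w(\xi).$$
For $\xi=Y$ the expectation of the integral is the left side of (\ref{w}). From $\xi w(\xi)\lesssim\int_{\xi/2}^\xi w(t)dt$ and (\ref{w}) we also get
$$E[Yw(Y);Y>b]\lesssim\kappa(x)r_-(x/8).$$
Next, $V[0,b]\sim1/\kappa(x)$ is s.v., so that $\int_{[0,b]}sV\{ds\}=o(x/\kappa(x))$. Finally, the last term of (\ref{T}) contributes $O(r_-(b)\,xH(b)/A(x))=o(r_-(b))$. Inserting these estimates in (\ref{split}) gives
\begin{equation}\label{rec2}
g(x)=r_-(x)+o(r_-(x/8))+o\Big(\sup_{x/2\le y\le3x/4}g(y)\Big).
\end{equation}

Let $\tilde r(x)$ be the function inside the error term of Theorem \ref{T2}. Then $r_-\le\tilde r$, and $x^p\tilde r(x)$ is non-decreasing. By (\ref{rec2}) the locally bounded function $q=g/\tilde r$ satisfies $q(x)\le2+\frac12\sup_{[x/2,3x/4]}q$ for large $x$. Hence $q$ is bounded, and (\ref{rec2}) gives $g=r_-+o(\tilde r)$.

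If $\liminf r_-(2x)/r_-(x)>0$, then $\tilde r\lesssim r_-$ for large $p$. This gives the last assertion. \qed

\section{Examples}

{\bf 5.1.} {\it The meaning of {\rm (NG)}, and proof of Corollary \ref{C1}.} The relation between (NG) and normal limits is classical (cf. \cite{KM}); we recall the argument. If (NG) fails, there are $z_k\to\infty$ with $\ep_k:=\La(z_k)/B(z_k)\to0$. Put
$$n_k=\lceil\ep_k^{-1/2}z_k/B(z_k)\rceil,\qquad c_k=\ep_k^{-1/4}z_k .$$
Then $n_kH(z_k)\to0$ and $z_k=o(c_k)$. The sum of $n_k$ steps truncated at $\pm z_k$ has mean $o(c_k)$ and variance asymptotic to $c_k^2$. By Lindeberg's theorem $S_{n_k}/c_k$ converges to $N(0,1)$, and so $P[S_{n_k}>0]\to1/2$. This proves the first assertion of the corollary.

Conversely, if $S_{n_k}/c_k$ converges to $N(0,1)$, the normal convergence criterion gives $n_k\La(c_k)/c_k\to0$ and $n_kB(c_k)/c_k\to1$. So (NG) fails.

If $S_n\to\infty$ in probability, then $A$ is eventually positive and $xP[X<-x]=o(A(x))$, by a theorem of Kesten and Maller \cite{KM}. Hence for large $x$,
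$$A(x)\ge A(x/2)+\tfrac12xH(x)-xP[X<-x/2]\ge\tfrac12xH(x).$$
Thus $\La\asymp A$, and $R(1)<\infty$ is the same as (Hb). \qed

\sub{5.2}{Proof of Corollary \ref{C2}}
Here $B\sim2xH$, so (NG) holds, and $|D'|\le|K|+|B'|=o(B/x)$. Therefore $D$, $\mu$ and $M$ are s.v. and $1/D=o(M)$. By (\ref{main}), $U(\pm x,\pm x+h]\sim hJ(1/x)/\pi$.

The measures $(1\wedge y^2)F\{x\,dy\}/H(x)$ converge weakly to $(1\wedge y^2)dy/(2y^2)$. With $\tau(y)=(y\wedge1)\vee(-1)$ this gives
$$\frac{\psi(1/x)+iA(x)/x}{H(x)}=\int\big(1-e^{iy}+i\tau(y)\big)\frac{F\{x\,dy\}}{H(x)}\longrightarrow\frac\pi2 .$$
Hence $x^{-2}C(1/x)\sim2\pi H(x)/[4A^2(x)+\pi^2x^2H^2(x)]$. Integration completes the proof. \qed

\sub{5.3}{Proof of Theorem \ref{T3}}
The walks below behave for long periods like planar walks. This mechanism goes back to Shepp \cite{Sh}.

Take odd integers $b_k\to\infty$ with $b_0=101$ and $b_{k+1}\in\{b_k,b_k+2\}$. Let the number $N_b$ of indices $k$ with $b_k=b$ increase with $b$, so fast that $b_k=O(\inf_{t\ge100^k}\chi(t))$. Let $a_k>0$ satisfy $\frac12\le a_{k+1}/a_k\le1$. Define
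$$n_0=1,\quad n_{k+1}=b_kn_k,\quad p_k=\frac{c\sqrt{b_k}}{a_kn_k},\quad P[X=n_k]=P[X=-n_k]=\frac{p_k}2,$$
where $c$ is a normalizing constant. Then $1/b_k\le p_{k+1}/p_k\le3/b_k$ and $E|X|=\infty$.

For $n_k\le x<n_{k+1}$ we have $H(x)\asymp p_{k+1}$ and $E[X^2;|X|\le x]\asymp p_kn_k^2$. So the ratio in (NG) is $O(b_k)=O(\chi(x))$, and
\begin{equation}\label{Rex}
R(1)\asymp\sum_k\frac1{n_kp_{k+1}}\asymp\sum_ka_k\sqrt{b_k}.
\end{equation}

The interval $W_k=(\pi/n_{k+1},\pi/n_k]$ is the union of the cells
$$\{u=(2\pi i+s)/n_{k+1}:-\pi<s\le\pi\},\qquad1\le i\le(b_k-1)/2 .$$
Consider $\psi(u)=\sum_jp_j(1-\cos n_ju)$ on the $i$-th cell. The terms with $j\le k$ have sum $\asymp p_kn_k^2u^2\asymp p_{k+1}i^2/b_k$. The term $j=k+1$ is $\asymp p_{k+1}s^2$, and the others have sum $O(p_{k+1}/b_k)$. Thus
\begin{equation}\label{cell}
\psi(u)\asymp p_{k+1}(s^2+i^2/b_k),
\end{equation}
and the integral of $1/\psi$ over the cell is $\asymp a_k\min\{1/i,\sqrt{b_k}/i^2\}$. Consequently
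\begin{equation}\label{Wk}
\int_{W_k}\frac{du}{\psi(u)}\asymp a_k\log b_k,
\end{equation}
and $F$ is transient if and only if $\sum a_k\log b_k<\infty$.

\vskip2mm
(i) Let $a_k'=b^{-3/2}/N_b$ when $b_k=b$, and put $a_k=\max_{j\le k}2^{j-k}a'_j$. Since $a'_k$ is non-increasing, $\frac12\le a_{k+1}/a_k\le1$. We have $\sum a_k\log b_k\lesssim\sum a'_k\log b_k<\infty$, while $\sum a_k\sqrt{b_k}=\infty$. So $F$ is transient, and $R(1)=\infty$ by (\ref{Rex}).

\vskip2mm
(ii) Let $a_k=2^{-k}$. By (\ref{Wk}), $F$ is transient, $J(\pi/n_k)\asymp a_k\log b_k$, and for some $c_1>0$
\begin{equation}\label{gap}
J(\pi/n_k)\ge(1+c_1)J(\pi/n_{k+1}).
\end{equation}
For $u\in W_k$ the estimate for single cells gives $J(2u)-J(u)=O(a_k)=o(J(u))$. So $J(1/x)$ is s.v. From $U\{y\}=\pi^{-1}\int_0^\pi\psi(u)^{-1}\cos yu\,du$ we obtain
$$\sum_ye^{-|y|/x}U\{y\}=\frac1\pi\int_0^\pi\frac{\sinh(1/x)}{\cosh(1/x)-\cos u}\,\frac{du}{\psi(u)}\sim\frac{2x}\pi J(1/x).$$
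By Karamata's Tauberian theorem,
\begin{equation}\label{Uint}
U[-x,x]\sim2U[0,x]\sim2xJ(1/x)/\pi .
\end{equation}

Now let $x=n_{k+1}$ and $p=p_{k+1}$, so that $1-\cos xu\le\psi(u)/p$. Run the walk in continuous time at rate one, and count only the time spent at $x$ after time $1/p$. This gives
\begin{equation}\label{low}
\pi U\{x\}\ge\int_0^\pi\frac{e^{-\psi/p}}\psi\cos xu\,du\ge\int_0^\pi\frac{e^{-\psi/p}}\psi du-\frac1p\int_0^\pi e^{-\psi/p}du .
\end{equation}
Since $\psi(u)\gtrsim p_kn_k^2u^2$ on $[0,\pi/n_k]$, the first integral on the right is at least
$$J(\pi/n_k)-\int_0^{\pi/n_k}\min\{1/p,1/\psi\}du=J(\pi/n_k)-O\Big(\frac1{n_k\sqrt{p_kp}}\Big).$$
The error term here is $O(a_k)$. For the second integral use (\ref{cell}) on each $W_j$, integrate over $s$, and sum over $i$ by means of $\sum_{i\ge1}e^{-zi^2}\lesssim z^{-1/2}e^{-z/2}$. For some $c_2>0$ this gives
$$\frac1p\int_{W_j}e^{-\psi/p}du\lesssim\frac{\sqrt{b_j}}{n_{j+1}p_{j+1}}\,e^{-c_2p_{j+2}/p}\asymp2^{-j}e^{-c_2p_{j+2}/p_{k+1}}.$$
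As $p_j/p_{j+1}\ge30$, the sum over all $j$ is $O(a_k)$.

Since $a_k=o(J(\pi/n_k))$, it follows from (\ref{low}), (\ref{gap}) and (\ref{Uint}) that
$$\liminf_{k\to\infty}\frac{n_kU\{n_k\}}{U[0,n_k]}\ge1+c_1 .$$
This proves (ii). \qed

\end{document}
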